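# Entropy Decay of Cellular Automata in Two or More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

An irreversible cellular automaton (CA) can produce fewer and fewer patterns as time goes on. Lindgren, Moore and Nordahl proved that in $d$ dimensions the entropy of its time-$t$ image is at least of order $t^{-d}$, unless the image eventually consists of a single configuration.

We show that the true threshold is $t^{-d}\log t$. No such CA loses entropy faster than this, and in every dimension there is a two-state CA whose entropy is $\Theta(t^{-d}\log t)$. The construction erases a faulty hierarchical tiling along a network in which every supertile has at most $2d$ connections to the outside.

For $d\ge2$ we also realize a wide class of slower rates, and determine all possible decay exponents. They are exactly the numbers in $[0,d]$ that are limits of computable sequences of rationals.

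## 1 Introduction

### 1.1 Finite time sets and their entropy

Suppose we run a cellular automaton $F$ on $\mathbb Z^d$ from every initial condition at once. After $t$ steps we are left with the *finite time set* $\Omega^t=F^t(A^{\mathbb Z^d})$, where $A$ is the alphabet [16]. These sets shrink as $t$ grows, and their entropy per site $\sigma_t$ measures how much information about the initial condition can still be present.

How quickly can this information disappear? A *nilpotent* CA, one for which some $\Omega^t$ is a single configuration, loses all of it in finite time. For any other CA of radius $r$, Lindgren, Moore and Nordahl [9, Section 3.3] showed that

$$\sigma_t\ \ge\ \frac{\log 2}{(2rt+1)^d}.$$

In other words, at least one bit survives in each light cone. Can a CA really keep so little? Can it even make its entropy fall faster than $1/t$, when an eroding boundary seems to store information all along its surface? And which rates occur in between?

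We answer these questions as follows.

**1.) The bound is never attained.** Every non-nilpotent CA satisfies $\liminf t^d\sigma_t/\log t\ge d/(2r)^d$ (Proposition 1).

**2.) The new bound is sharp up to a constant factor.** For every $d$ there is a non-nilpotent CA with $\sigma_t=\Theta(t^{-d}\log t)$ (Proposition 2). This is our main result. Whatever the initial condition, the contents of a cube of side $t$ at time $t$ can be described with $O(\log t)$ bits.

**3.) The decay exponents can be characterized.** For $d\ge2$ we realize rates such as $\Theta(t^{-\alpha})$ for every rational $0\le\alpha<d$ (Proposition 3). We then determine exactly which pairs of lower and upper decay exponents occur (Proposition 4).

Two states suffice for all of these constructions (Proposition 5).

### 1.2 Earlier work

The hierarchy of picture languages studied in [9] has since been refined considerably; see [7, 8], and more recently [1, 14]. We know of no improvement to the entropy bound of that paper, and of no example approaching it for $d\ge2$.

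The closest results concern static tilings. Hochman and Meyerovitch [5] characterized the entropies of multidimensional shifts of finite type. Meyerovitch [10] characterized their entropy dimensions, and Proposition 4 is an analog of his theorem for time evolution. Those results count blocks of flawless infinite tilings. A finite time set also contains whatever is left of every flawed one, and this is the main difficulty here.

We use several known ideas. CA's that detect and erase tiling errors underlie the undecidability of nilpotency [2, 6], and ours are *freezing* in the sense of [13]. The tiles of Section 3.1 adapt the self-simulating construction of Fernique and Ollinger [3], which builds on work of Mozes [12] and Goodman-Strauss [4]. Section 4 runs a Turing machine on sparse boards, as Robinson did [15], and uses it to limit the density of free symbols, as in [5, 10]. The new ingredient is the network along which errors spread, together with its analysis in Sections 3.2 and 3.3. We prove everything we use.

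## 2 The lower bound

### 2.1 Notation

Logarithms are to base 2, and the radius $r$ is at least 1. Let $N_t(n)$ be the number of different cubes of side $n$ that appear in $\Omega^t$, so that $\sigma_t=\lim_n n^{-d}\log N_t(n)$. For all $n$ and $t$,

$$\frac{\log N_t(n)}{(n+2rt)^d}\ \le\ \sigma_t\ \le\ \frac{\log N_t(n)}{n^d}.\tag{1}$$

For the upper bound, cut a large cube into cubes of side $n$. The lower bound is the patching argument of [9]: a cube of side $n$ at time $t$ depends only on a cube of side $n+2rt$ at time 0, and disjoint cubes of that size can be filled independently.

### 2.2 A logarithmic factor

The factor missing from the earlier bound comes from the *position* of a surviving disturbance, much as in the Morse–Hedlund bound for sequences [11].

**Proposition 1.** *If $F$ is not nilpotent, then $N_t(n)\ge n^d+1$ for all $n$ and $t$. Consequently*

$$\liminf_{t\to\infty}\frac{t^d\sigma_t}{\log t}\ \ge\ \frac{d}{(2r)^d}.$$

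**Proof.** Take a homogeneous configuration. Its image under $F^t$ is homogeneous, say with state $q$. The local rule of $F^t$ is not constant, so by changing finitely many sites we get an image that differs from $q$ on a finite non-empty set.

Translate this image so that the lexicographically first site of that set falls on any chosen site of a cube of side $n$. The $n^d$ cubes obtained have their first non-$q$ symbol in different places, and none is the all-$q$ cube. Now apply (1) with $n=\lceil t/\log t\rceil$. ∎

### 2.3 Two examples

In one dimension, let each site take the minimum of itself and its two neighbors, with alphabet $\{0,1\}$. This rule is not nilpotent. At time $t$ every maximal run of 0's has length at least $2t+1$, so each word of length $t$ has the form $0^i1^j0^k$. Thus $N_t(t)\le(t+1)^2$, and $\sigma_t=\Theta(t^{-1}\log t)$.

In two dimensions, take the minimum over a $3\times3$ square. If the 1's fill the region below and to the left of a staircase, the rule merely translates them by $(-1,-1)$. So all $\binom{2t}{t}\ge2^t$ staircases in a square of side $t$ appear in $\Omega^t$, and (1) gives $\sigma_t\ge1/(9t)$.

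We could try to avoid such fronts by letting erasure run only along wires. But then the initial condition could contain many parallel wires, each with its own endpoints. We need a structure that erodes like a wire, yet survives for $t$ steps only where it fills a volume of order $t^d$.

## 3 A CA that attains the bound

Fix $d\ge2$ and an integer $b\ge4$.

### 3.1 Self-simulating tiles

Let $D=\{0,\dots,b-1\}^d$ be the set of *addresses*, and let $E=\{\pm e_1,\dots,\pm e_d\}$ be the set of directions. Call $h=(2,\dots,2)$ the *hub*.

A *face* is a pair $(p,e)\in D\times E$. It is *inner* if $p+e\in D$, and *outer* otherwise. It is *axial* if $e=\pm e_i$ and $p_l=2$ for all $l\ne i$.

The *arm* in direction $f\in E$ consists of the addresses $h+mf$ with $m>0$. Every arm is non-empty. All faces of the hub are axial, an address on arm $f$ has just the two axial faces $\pm f$, and other addresses have none.

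Let $\Gamma$ be a finite set of *letters*, with a map $\mu:\Gamma\times D\to\Gamma$ that we will choose later. A *label* is a pair $a=(p,\gamma)\in D\times\Gamma$. Its address is $p$, its letter is $\ell(a)=\mu(\gamma,p)$, and its *children* are the labels $a_q=(q,\ell(a))$ for $q\in D$. Give each of its faces a *mark*

$$\lambda_e(a)=\begin{cases}(\{p,p+e\},\gamma)&\text{if $(p,e)$ is inner,}\\ \{p,\,p+e \bmod b\}&\text{if $(p,e)$ is outer.}\end{cases}$$

If $\lambda_e(a)=\lambda_{-e}(a')$, then $a'$ has address $p+e \bmod b$. Also, the marks $\lambda_e(a)$ and $\lambda_{-e}(a)$ are different, and together they determine $a$: their two-element sets meet only in $p$, and at least one of the two faces is inner.

For each label $a$ and each non-axial face $(p,e)$, define a *color*

$$\chi(a,p,e)=\begin{cases}(\lambda_e(a_p),\,a)&\text{if $(p,e)$ is inner,}\\ (\lambda_e(a_p),\,\lambda_e(a))&\text{if $(p,e)$ is outer.}\end{cases}$$

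Let $\Sigma$ be the finite set of these colors.

**Definition.** A *tile* consists of a label and a vector of colors $w\in\Sigma^E$, of one of the following two kinds.

- An *ordinary tile* with parent $a$ and address $p\ne h$ has label $a_p$, and color $\chi(a,p,e)$ on each non-axial face $e$. If $p$ lies on arm $f$, its two axial faces have the same color $v\in\Sigma$, subject to one condition:

  $(*)$ if face $f$ of $a$ is not axial, the first component of $v$ is $\lambda_f(a)$.

- A *hub tile* has any label with address $h$, and the color vector of any ordinary tile.

Let $T$ be the set of tiles. A tile $(a,w)$ at $x$ *matches* a tile $(a',w')$ at $x+e$ if $\lambda_e(a)=\lambda_{-e}(a')$ and $w_e=w'_{-e}$.

For $\tau=(a,w)\in T$, define a block $s(\tau)$ on $D$ as follows. At $h$, put the hub tile $(a_h,w)$. At each $p\ne h$, put the ordinary tile with parent $a$, taking $v=w_f$ on arm $f$. Condition $(*)$ holds because the color of a non-axial face $f$ of $\tau$ always has first component $\lambda_f(a)$.

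**The Block Lemma.**

1. *The map $s$ is injective, and neighboring tiles of $s(\tau)$ match.*
2. *Every block of matching tiles on $D$ in which the tile at $p$ has address $p$ is of the form $s(\tau)$.*
3. *Two blocks $s(\tau)$ and $s(\tau')$, placed face to face, match if and only if $\tau$ and $\tau'$ do.*

**Proof.** Part 1 follows from the definitions. We can read $a$ from any non-axial inner face, and $w$ from the hub.

For part 3, the marks on the common face always agree. The non-axial colors there agree exactly when $\lambda_e(a)=\lambda_{-e}(a')$, and the axial ones exactly when $w_e=w'_{-e}$.

For part 2, note that ordinary tiles meeting across a non-axial inner face have the same parent. Each slice $\{p:p_i=c\}$ with $c\ne2$ is connected through such faces. These slices cover $D\setminus\{h\}$, and any two with different $i$ intersect. So all the ordinary tiles have the same parent $a$.

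Matching of marks now forces the hub to have label $a_h$. Let $w$ be its color vector. Then the axial faces along arm $f$ all have color $w_f$. It remains to show that $(a,w)$ is a tile, for then the block is $s(a,w)$.

By definition, some ordinary tile $\tau'=(a',w)$ exists. If $a$ has address $h$, then $(a,w)$ is a hub tile. Otherwise, $a$ has a pair of opposite non-axial faces $\pm e$. By $(*)$, the colors $w_{\pm e}$ have first components $\lambda_{\pm e}(a)$, so they are different. Hence the faces $\pm e$ of $\tau'$ are not axial. This gives $\lambda_{\pm e}(a')=\lambda_{\pm e}(a)$, so $a'=a$ and $(a,w)=\tau'$. ∎

A *$k$-supertile* is a translate of $s^k(\tau)$, a cube of side $b^k$. It determines $\tau$, and its address is by definition that of $\tau$. Iterating the lemma, its tiles match each other, and two $k$-supertiles match face to face exactly when their tiles $\tau$ do.

We will use configurations in which some sites hold tiles and the others are blank. In such a configuration, *two $k$-supertiles that share a site coincide*. Indeed, by induction their $(k-1)$-supertiles at that site coincide, and the address of that smaller supertile fixes the position of the larger one.

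**The Alignment Lemma.** *Let $Q$ and $Q'$ be $k$-supertiles in a configuration, with $y\in Q$ and $y+e\in Q'\setminus Q$. Suppose every tile of $Q$ matches all its non-blank neighbors. Then $Q'$ occupies the cube $Q+b^ke$, and its address is that of $Q$ plus $e$, modulo $b$.*

**Proof.** Let $Q_j\subseteq Q$ and $Q'_j\subseteq Q'$ be the $j$-supertiles containing $y$ and $y+e$. We show by induction that $Q'_j$ occupies $Q_j+b^je$. This is clear for $j=0$.

If it holds for $j$, the two supertiles match face to face, so their addresses are $p$ and $p+e \bmod b$ for some $p$. If $j<k$, the face $(p,e)$ is outer, since $y+e\notin Q$. These addresses therefore put $Q'_{j+1}$ at $Q_{j+1}+b^{j+1}e$. ∎

### 3.2 Bonds

Now let $\Gamma=2^E\times\Gamma'$, where $\Gamma'$ is a finite set with its own map $\mu':\Gamma'\times D\to\Gamma'$. Set $\mu((B,\gamma),p)=(B',\mu'(\gamma,p))$, where

$$B'=\{e:(p,e)\text{ is inner}\}\ \cup\ \{e\in B:(p,e)\text{ is axial}\}.$$

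A tile has a *bond* in direction $e$ if $e$ belongs to the first component of the letter of its label. So the tiles of $s(\tau)$ have bonds across all inner faces, while each bond of $\tau$ is passed on to just one outer face.

The *center* of a $k$-supertile is the site whose coordinates, relative to the corner, have all $k$ base-$b$ digits equal to 2. The *axes* are the $d$ lines through the center. The *port* in direction $e$ is the last site of the supertile on the axis in that direction.

**The Bond Lemma.** *In $s^k(\tau)$:*

1. *A bond can leave in direction $e$ only from the port in that direction, and it does so exactly when $\tau$ has a bond in direction $e$.*
2. *Consecutive sites on an axis have bonds to each other.*
3. *Every site is joined to the center by a path of at most $db^k$ two-way bonds.*

**Proof.** The case $k=0$ is trivial. View a $(k+1)$-supertile as $b^d$ supertiles of level $k$. Part 1 follows by induction from the definition of $B'$.

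Two adjacent $k$-supertiles meet across an inner face, so their facing ports have bonds to each other. This gives part 2. It also shows that their centers are joined by a straight path of $b^k$ two-way bonds.

From any site we reach the center of its $k$-supertile in at most $db^k$ steps. We then reach the center of the whole along at most $d(b-1)$ of these straight paths. The total is at most $db^{k+1}$. ∎

### 3.3 The pruning rule

For later use, we allow tiles to carry *decorations* from a finite set. The permitted decorations may depend on the tile, and are subject to nearest-neighbor constraints. Two neighboring decorated tiles *conflict* if they fail to match or if they violate one of these constraints. A decorated supertile is *sound* if it has no internal conflict. Let $S_k$ be the number of sound decorated $k$-supertiles, up to translation.

**Definition.** The *pruning CA* has the decorated tiles and a blank as its states. A site is *live* if it is not blank. A live site becomes blank if

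- it conflicts with a live neighbor, or
- it has a bond to a blank site.

No other changes occur.

This rule has radius 1. Notice that a blank neighbor is harmless unless a bond points to it.

Fix an initial configuration, and let the *lifetime* $\theta(x)\le\infty$ be the first time at which $x$ is blank. A site with a conflict has lifetime 1. If $x$ has a bond to $y$, then $\theta(y)\ge\theta(x)-1$. By the Bond Lemma, any two sites $x,y$ of a $k$-supertile therefore satisfy

$$\theta(y)\ge\theta(x)-2db^k.\tag{2}$$

The next lemma says that bonds, sparse as they are, certify whole cubes. Bonds guarantee that neighboring supertiles are present, and once they are present the conflict rule checks their entire common face.

**The Survival Lemma.** *If $\theta(x)>2db^k$, then $x$ lies in a $k$-supertile of the initial configuration.*

**Proof.** For $k=0$ this only says that $x$ is live. Assume the lemma for $k$, and suppose $\theta(x)>2db^{k+1}$. Then $x$ lies in a $k$-supertile $Q$, with some address $p$.

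For $q\in D$, let $Q_q$ be the cube $Q+b^k(q-p)$, and let $m=\|q-p\|_1\le d(b-1)$. We claim that $Q_q$ is a $k$-supertile with address $q$, whose center has lifetime at least $\theta(x)-(d+m)b^k$. We use induction on $m$. For $m=0$ this is part 3 of the Bond Lemma.

Suppose the claim holds for $q$. Then every site of $Q_q$ has lifetime at least

$$\theta(x)-(2d+m)b^k\ >\ d(b-1)b^k\ \ge\ 3db^k.$$

In particular, no site of $Q_q$ has a conflict.

If $q+e\in D$, the port $y$ of $Q_q$ in direction $e$ has a bond to $y+e$. So $\theta(y+e)>2db^k$, and $y+e$ lies in a $k$-supertile. By the Alignment Lemma this supertile is $Q_{q+e}$, and its address is $q+e$. The two centers are joined by $b^k$ bonds, which proves the claim for the next value of $m$.

The $b^d$ supertiles $Q_q$ have the correct addresses and no conflicts. By the Block Lemma they form a $(k+1)$-supertile. ∎

**The Counting Lemma.** *If $3db^k\le t<3db^{k+1}$, then*

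$$\log N_t(t)\le C(\log S_k+\log t),$$

*where $C$ depends only on $b$ and $d$.*

**Proof.** Fix a cube $V$ of side $t$. Call a $k$-supertile of the initial configuration *relevant* if it contains a site of $V$ that is live at time $t$. By the Survival Lemma, the rest of $V$ is blank at time $t$. The relevant supertiles are disjoint and lie in a cube of side $t+2b^k$, so there are at most $M=(3db+2)^d$ of them.

Let $Q$ be relevant. By (2), all its sites have lifetime at least $t+1-2db^k\ge2$. So $Q$ is sound and has no conflict with the outside. Since live sites never change except to become blank, no conflict arises later either.

Thus sites of $Q$ die only through bonds. The bonds leaving $Q$ end on at most $2d$ sites $z$. The state of $Q$ at time $t$ is therefore determined by its initial contents and the numbers $\min(\theta(z),t)$.

There are at most $(2t)^d$ positions for $Q$, $S_k$ choices for its contents, and $(t+1)^{2d}$ choices for these numbers. Hence

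$$N_t(t)\le\left(1+(2t)^d\,S_k\,(t+1)^{2d}\right)^M.\qquad∎$$

In the other direction, large supertiles do survive.

**The Corner Lemma.** *Place a sound $(k+1)$-supertile on $[0,b^{k+1})^d$, with blanks elsewhere. Then the cube $[0,b^k)^d$ is unchanged at all times $t\le b^k$.*

**Proof.** There are no conflicts, so erasure can start only at the ports, and it moves at most one site per step. Since $d\ge2$, every port has a coordinate at least $2b^k$. ∎

We can now prove our main result.

**Proposition 2.** *For every $d\ge1$ there is a non-nilpotent $d$-dimensional CA of radius 1 with*

$$\sigma_t=\Theta\!\left(\frac{\log t}{t^d}\right).$$

**Proof.** The case $d=1$ was done in Section 2.3. For $d\ge2$, take the pruning CA with $b=4$, a one-element set $\Gamma'$, and no decorations.

The blank configuration is fixed, and by the Corner Lemma every $\Omega^t$ also contains live sites. So the CA is not nilpotent, and Proposition 1 gives the lower bound. Since $S_k=|T|$ for all $k$, the Counting Lemma and (1) give the upper bound. ∎

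## 4 Slower rates of decay

### 4.1 Prescribing the rate

The Counting Lemma suggests a way to slow the decay: let the supertiles store a controlled number of free bits.

**Proposition 3.** *Let $d\ge2$. Let $g:\mathbb N\to\mathbb N$ satisfy $g(0)=0$ and $0\le g(n+1)-g(n)\le d$, and suppose $g(n)$ is computable in time polynomial in $n$. Then there are a $d$-dimensional CA and constants $c,C>0$ such that, for large $t$ and $n=\lfloor\log t\rfloor$,*

$$c\,2^{-g(n)}\ \le\ \sigma_t\ \le\ C\left(2^{-g(n)}+\frac{(\log t)^C}{t^d}\right).$$

**Proof.** We use a pruning CA with suitable letters and decorations.

*The base.* For $b=2^\beta$, define

$$z_k=\left\lfloor\frac{g(\beta k)}{d\beta}\right\rfloor,\qquad \varepsilon_j=z_{j+1}-z_j\in\{0,1\}.$$

Then $b^{-dz_k}=\Theta(2^{-g(\beta k)})$. A Turing machine with a single one-sided tape can compute $\varepsilon_j$ from the input $1^{j+1}$ in time $O(j^\omega)$, with an exponent $\omega$ independent of $\beta$. Fix $\beta\ge2$ so that $b-2>\omega$. We may assume that the machine starts and halts on the first cell, and shows its output in its halting state.

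*Ranks and boards.* Write $\xi[0],\xi[1],\dots$ for the base-$b$ digits of $\xi\in\mathbb N$, least significant first. Say that $\xi$ has *rank* $j$ if

$$\xi[0]\le\xi[1]\le\dots\le\xi[j-1]<\xi[j]=b-1.$$

A number has at most one rank. Call an interval $[mb^k,(m+1)b^k)$ *aligned*, and likewise a product of such intervals of equal length. An aligned interval of length $b^{j+1}$ contains

$$W_j=\binom{j+b-2}{b-2}$$

numbers of rank $j$. The first of these has its $j$ lowest digits all equal to 0, and the last has them all equal to $b-2$. The first $j+1$ are those whose $j$ lowest digits are all at most 1.

A point $(\xi,\eta)$ is a *node* if $\xi$ and $\eta$ have the same rank. The $W_j^2$ nodes of rank $j$ in an aligned square of side $b^{j+1}$ form a *board*. The *role* of a point records:

- whether $\xi$ and $\eta$ have ranks, and whether these are equal;
- for a coordinate of rank $j$, whether it is the first, the last, or among the first $j+1$ in its interval;
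- if $\eta$ has rank $j$, whether $\xi[j]=0$.

A finite automaton reading the digits, least significant first, can compute the role.

*Letters.* For $x\in\mathbb N^d$, let $\rho(x)$ list the roles of the $d$ pairs $(x_i,x_{i+1})$, with indices modulo $d$. Take a finite automaton computing $\rho$, with initial state $u_0$ and transitions $\delta_p$ for $p\in D$. We assume that all its states are reachable and that leading zeros do not affect its output.

For $m\in\mathbb N^d$, let $\gamma_m$ be the function sending a state to the output obtained by reading the digits of $m$ from that state. There are finitely many such functions, and $\gamma_m\circ\delta_p=\gamma_{bm+p}$. Let $\Gamma'$ be the set of them, with $\mu'(\gamma,p)=\gamma\circ\delta_p$. Assign the roles $\gamma(u_0)$ to a tile whose letter has second component $\gamma$.

If this component is $\gamma_m$ for $\tau$, then site $x$ of $s^k(\tau)$ has roles $\rho(b^km+x)$. So every supertile displays the roles of some aligned cube. The case $m=0$ occurs: take the ordinary tile with address 0 and parent $(0,(\emptyset,\gamma_0))$.

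*Decorations.* There are $d$ layers. Layer $i$ lives in the plane $(\xi,\eta)=(x_i,x_{i+1})$ and is constant in the other directions. It obeys the following nearest-neighbor rules.

1. Each site has signals on its four sides, and neighbors agree on shared sides. Non-nodes pass signals straight through. Horizontal signals are empty on rows without a rank, and vertical signals are empty on columns without a rank.

2. Each node holds a tape symbol, together with the machine's state if the head is there. The first row of a board holds the initial tape. Consecutive nodes in a row of a board exchange symbols through their horizontal signal. Each node outside the last row sends its updated symbol to the node above it, which holds that symbol. Signals on the four outer sides of a board are empty.

3. Each row has a constant *flag*, which is 0 unless the row is a last row of some rank. At the first node in the last row of a board, the flag is 1 exactly when that node shows the machine halted with output 1.

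4. Each column is either *open* along its whole length or *closed* along its whole length. It must be closed if it meets a row of rank $j$ with flag 1 at a point where $\xi[j]\ne0$.

Finally, each site has one *data bit*, which must be 0 unless its column is open in all $d$ layers.

Rule 2 has exactly one solution on each board, namely the first $W_j$ configurations of the machine. The head cannot leave the board in this time. So all boards of rank $j$ give the same flag $\varepsilon'_j$. Since $W_j$ grows like $j^{b-2}$, we have $\varepsilon'_j=\varepsilon_j$ for all large $j$. Put

$$z'_k=\sum_{j<k}\varepsilon'_j=z_k+O(1),\qquad G_k=b^{k-z'_k}.$$

An aligned interval of length $b^k$ contains exactly $G_k$ numbers $\xi$ such that $\xi[j]=0$ for every $j<k$ with $\varepsilon'_j=1$.

*The upper bound.* Fix one of the $|T|$ undecorated $k$-supertiles, and one layer. For each $j<k$, the boards of rank $j$ that meet this square lie entirely inside it, and every line of rank $j$ passes through one of them. So all signals and flags on such lines are forced. In particular, at most $G_k$ columns can be open.

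At most $W_k$ rows and $W_k$ columns have rank $k$ or more, since their $k$ lowest digits are non-decreasing and less than $b-1$. Their signals are determined by those at the at most $W_k^2$ nodes on them, together with one signal for each line that has no node. These signals, symbols and flags contribute $O(W_k^2)$ bits.

At most $G_k^d$ data bits can be non-zero. Altogether,

$$\log S_k=O(G_k^d+W_k^2).$$

Choose $k$ as in the Counting Lemma. Since $W_k=O((\log t)^b)$ and $b^k\le t$, that lemma and (1) give

$$\sigma_t=O\!\left(b^{-dz'_k}+t^{-d}(\log t)^{2b}\right).$$

*The lower bound.* Now let $k=\lceil\log_b t\rceil$, and take a $(k+1)$-supertile displaying the roles of $[0,b^{k+1})^d$. All its boards are complete. Fill in their computations and flags, and open every column that rule 4 permits.

The corner $[0,b^k)^d$ then has $G_k^d$ sites whose data bits can be chosen freely, and every choice gives a sound supertile. By the Corner Lemma, $\log N_t(b^k)\ge G_k^d$. By (1),

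$$\sigma_t\ \ge\ 3^{-d}\,b^{-dz'_k}.$$

For both choices of $k$ we have $\beta k=n+O(1)$. Since $g$ has bounded increments, $b^{-dz'_k}=\Theta(2^{-g(n)})$, and the proof is complete. ∎

For example, $g(n)=\lfloor\alpha n\rfloor$ gives $\sigma_t=\Theta(t^{-\alpha})$ for any rational $0\le\alpha<d$. Similarly, $g(n)=\lfloor\log(n+1)\rfloor$ gives $\sigma_t=\Theta(1/\log t)$.

### 4.2 Decay exponents

**Definition.** The *lower* and *upper decay exponents* of a non-nilpotent CA are the lower and upper limits of $\alpha_t=-\log\sigma_t/\log t$.

**Proposition 4.** *Let $d\ge2$. A pair of numbers is the pair of decay exponents of a non-nilpotent $d$-dimensional CA if and only if it is the pair of lower and upper limits of a computable sequence of rationals in $[0,d]$.*

*In particular, $\sigma_t=t^{-\alpha+o(1)}$ occurs exactly when $\alpha\in[0,d]$ is the limit of a computable sequence of rationals.*

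**Proof.** Given a CA, (1) with $n=t$ shows that

$$\alpha_t=d-\frac{\log\log N_t(t)}{\log t}+o(1).$$

The integer $N_t(t)$ can be computed by exhaustive search, and it lies between 2 and $|A|^{t^d}$. Approximating this expression by rationals and truncating to $[0,d]$ gives the required sequence.

Conversely, let a machine print rationals $q_0,q_1,\ldots\in[0,d]$, finishing $q_i$ at step $T_i\ge1$. Put $M_0=T_0$ and $M_i=(i+1)M_{i-1}+T_i$. Let $v(n)=q_i$ for $M_i\le n<M_{i+1}$, and $v(n)=0$ for $n<M_0$. Define

$$g(n)=\Big\lfloor\sum_{n'<n}v(n')\Big\rfloor.$$

The increments of $g$ lie between 0 and $d$. Running the machine for $n$ steps reveals every $q_i$ and $M_i$ with $M_i\le n$, so $g(n)$ is computable in time polynomial in $n$.

For $M_i\le n\le M_{i+1}$ with $i\ge1$, we have

$$\big|\,g(n)-q_{i-1}M_i-q_i(n-M_i)\,\big|\ \le\ dM_{i-1}+1\ =\ o(n).$$

So $g(n)/n$ is within $o(1)$ of a number between $q_{i-1}$ and $q_i$, and $g(M_i)/M_i=q_{i-1}+o(1)$. Thus $g(n)/n$ has the same lower and upper limits as $(q_i)$.

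Now apply Proposition 3. Since $g(n)\le dn$, its two bounds differ by at most a constant times a power of $\log t$. Hence $\alpha_t=g(n)/n+o(1)$ with $n=\lfloor\log t\rfloor$. ∎

## 5 Generalizations

### 5.1 Two states

Our alphabets are large, but this is not essential if we allow a larger radius.

**Proposition 5.** *The CA's constructed in Propositions 2, 3 and 4 can be replaced by CA's on $\{0,1\}$ with the same entropies $\sigma_t$ up to a constant factor.*

**Proof.** The one-dimensional example already has two states. Otherwise, let $F$ be a pruning CA with live states $1,\dots,\nu$. Put $R=\nu+3$ and $M=3R$.

In a binary configuration, say that $x$ *holds* state $i$ if the word $110^i1$ starts at $x$ in direction $e_1$, and there are no other 1's within distance $R$ of $x$ in the maximum norm. Every other site holds the blank. The words held by different sites have no 1 in common.

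Each coset of $M\mathbb Z^d$ now holds a configuration of $F$. Let $F'$ keep the three 1's of each word whose site stays live when $F$ is applied on its coset, and set every other site to 0.

The surviving sites still hold their states. No new site acquires one, since every remaining occurrence of $11$ is the start of a surviving word. So $F'$ acts as $F$ on each of the $M^d$ cosets, and for $t\ge1$ the states on these cosets determine the binary configuration. Conversely, any configuration of $F$ can be written on a single coset. Therefore

$$N_t(n)\le N'_t(Mn)\le N_t(n+1)^{M^d},$$

which gives $M^{-d}\sigma_t\le\sigma'_t\le\sigma_t$. ∎

### 5.2 Limit sets

By compactness, the limit set $\Omega^\infty=\bigcap_t\Omega^t$ contains $N_\infty(n)=\min_tN_t(n)$ cubes of side $n$. Proposition 1 and the bound $N_\infty(n)\le N_n(n)$ then give the following.

**Corollary.** *A limit set with more than one configuration has at least $n^d+1$ cubes of side $n$. In every dimension, some such limit set has only polynomially many.*

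The first statement gives an easy way to exclude languages, as asked for in [9, Section 3.4]. Consider the two-dimensional pictures whose 1's, if there are any, form one complete row. A four-way deterministic automaton recognizes them, and no finite list of forbidden blocks defines them. They include only $n+1$ squares of side $n$, so they do not form a limit set.

## 6 Conclusion

We have shown that $t^{-d}\log t$ is the fastest possible decay of the entropy of a non-nilpotent CA, in every dimension and already with two states. For $d\ge2$, the only further restriction on decay exponents comes from computability.

Some finer questions remain. We have not determined the best constant in Proposition 1. Proposition 3 does not fix the order of $\sigma_t$ for rates within a power of $\log t$ of the threshold. Finally, our tilings need at least two dimensions.

**Open question:** Does Proposition 4 also hold for $d=1$?
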